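\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}
\title{Sparse iterates of rational functions in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a rational function $f$ over a field of characteristic $p$, we determine exactly when the number of terms needed to write its $n$-th iterate tends to infinity. The exceptions are the monomials and an explicit class of maps built from linearized polynomials over finite fields. As an application, we obtain a statement uniform in $f$ when $\deg f$ is not a power of $p$. We also prove an analogue for maps in several variables in characteristic zero.
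\end{abstract}
\maketitle

\section{Introduction}
Composition tends to destroy sparsity, but proving that it must do so is often difficult. Erd\H{o}s and R\'enyi conjectured that a polynomial whose square has few terms has few terms itself. Schinzel proved this \cite{Schinzel}, Zannier extended it to arbitrary compositions \cite{Zannier}, and Fuchs, Mantova and Zannier extended it to algebraic equations \cite{FMZ}. The corresponding problem for iteration also arises in the design of pseudorandom number generators over finite fields \cite{GOS}. In this paper, we determine which rational functions in positive characteristic have infinitely many sparse iterates.

To make this precise, let $k$ be an algebraically closed field, and write $f^{\circ n}$ for the $n$-th iterate of $f\in k(x)$.

\begin{definition}
The \emph{number of terms} $\tau(h)$ of a rational function $h$ is the least total number of terms of polynomials $P$ and $R$, not necessarily coprime, with $h=P/R$. We call $h$ a \emph{monomial} if $h=cx^e$ with $c\in k^\times$ and $e\in\mathbb{Z}$.
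\end{definition}

In characteristic zero, Fuchs and Zannier \cite{FZ} bounded $\deg g$ in terms of $\tau(g\circ h)$, unless $h$ has a special shape. They deduced that $\tau(f^{\circ n})\to\infty$, apart from maps related to powers and Chebyshev polynomials. Both statements fail in characteristic $p$, since
\[(1+x+x^3)^{p^j+1}\ \text{ has at most nine terms},\qquad (x^p+x)^{\circ p^j}=x^{p^{p^j}}+x.\]
To our knowledge, no replacement for the theorem on iterates has been found. The following notion accounts for all of the new examples.

\begin{definition}
Let $\operatorname{char}k=p>0$. A polynomial is \emph{linearized} if it equals $\sum_i a_ix^{q^i}$, where $q>1$ is a power of $p$ and all $a_i\in\mathbb{F}_q$. We call $f\in k(x)$ \emph{quasi-linearized} if there are integers $s,m\geq1$ and nonconstant $u,v\in k(x)$ such that
\begin{equation}\label{ql}
f^{\circ s}(x^m)=u(v(x))^m\qquad\text{and}\qquad v\circ u\ \text{ is linearized}.
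\end{equation}
\end{definition}

For example, $x^p+x$, its M\"obius conjugates, and $x(x+1)^{p-1}$ are quasi-linearized. The degree of a quasi-linearized map is a power of $p$.

\begin{theorem}\label{main}
Suppose that $\operatorname{char}k=p>0$ and that $f\in k(x)$ has degree at least $2$. Then $\tau(f^{\circ n})$ is bounded on an infinite set of $n$ if and only if one of the following holds:
\begin{enumerate}
\item[\textup{(1)}] $f$ is a monomial,
\item[\textup{(2)}] $f$ is quasi-linearized.
\end{enumerate}
In particular, $\tau(f^{\circ n})\to\infty$ for every other $f$.
\end{theorem}

No separability or tameness is assumed. When the degree rules out case (2), the proof gives a bound that depends on neither the map nor the field. It applies, for instance, to all $x^2+c$ with $c\neq0$ over all finite fields of a given odd characteristic.

\begin{corollary}\label{uniform}
Let $p$ be prime, let $\ell\geq1$, and suppose that $D\geq2$ is not a power of $p$. There is $n_0(p,D,\ell)$ such that $\tau(f^{\circ n})>\ell$ for all $n\geq n_0$ and all non-monomial $f$ of degree $D$ in characteristic $p$.
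\end{corollary}

Even for the exceptional maps, sparse iterates are usually rare.

\begin{corollary}\label{rare}
Let $f$ be as in Theorem \ref{main}. Then $\tau(f^{\circ n})$ is bounded if and only if $f$ is a monomial or is purely inseparable. For any other $f$ and any $\ell$, there is an $r$ such that
\[\#\{n\leq X\;\vert\;\tau(f^{\circ n})\leq\ell\}=O\big((\log X)^r\big).\]
\end{corollary}

Our method also works in several variables. Let $\Phi$ be a dominant rational self-map of $\mathbb{A}^m$, and let $\tau(\Phi)$ be the sum of the numbers of terms of its coordinates. Set
\[\Lambda(\Phi):=\{a\in\mathbb{Z}^m\;\vert\;x^a\circ\Phi^{\circ n}\ \text{is a monomial for all}\ n\geq0\}.\]
This subgroup is saturated, by unique factorization. After a monomial change of variables, we may therefore assume that it corresponds to the first $h$ variables.

\begin{theorem}\label{several}
Suppose that $\operatorname{char}k=0$. If $\tau(\Phi^{\circ n})$ is bounded on a set of $n$, then the degree of $\Phi^{\circ n}$ in $x_{h+1},\dots,x_m$ is bounded on that set. In particular, if $\Lambda(\Phi)=0$, then $\tau(\Phi^{\circ n})\to\infty$ if and only if $\deg\Phi^{\circ n}\to\infty$.
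\end{theorem}

\begin{remark}
Unlike \cite{FZ}, our proofs give no rate of growth. When $\Lambda(\Phi)\neq0$, Theorem \ref{several} gives only a necessary condition for sparsity.
\end{remark}

\section{Sparse Iterates and Unit Equations}
To prove Theorem \ref{main}, we read the identity $f^{\circ n}\circ f=f\circ f^{\circ n}$ as a unit equation with boundedly many terms. This forces the exponents of a sparse iterate to be short combinations of powers of $p$. Widely separated Frobenius powers of $x$ then behave like independent variables, and Galois theory shows that $f$ comes from an algebraic group.

We use ultraproducts, a language proposed for sparse polynomials by Fornasiero; see \cite{FMZ}. Fix a non-principal ultrafilter on the indices $\nu\geq1$, and let $k_\nu$ be algebraically closed fields of characteristic $p$. Let $\kk$, $\KK$ and $\ZZ$ be the ultraproducts of the $k_\nu$, of the $k_\nu(x)$, and of copies of $\mathbb{Z}$. Elements of $\ZZ\smallsetminus\mathbb{Z}$ are called \emph{infinite}. The field $\kk$ is algebraically closed, and $K:=\kk(x)\subset\KK$ consists of the sequences of bounded degree. Powers and iterates with exponents in $\ZZ$ are formed componentwise. The $x^a$, for $a\in\ZZ$, are linearly independent over $\kk$. The field that they generate consists of the sequences with $\tau$ bounded.

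Let $\mathcal{P}\subset\ZZ$ be the additive group generated by all $p^e$ with $0\leq e\in\ZZ$. Let $\mathcal{P}'$ be the set of $a\in\ZZ$ such that $Ma\in\mathcal{P}$ for some positive $M\in\mathbb{Z}$. Let $\mathcal{U}\subset\KK^\times$ be the group of finite products
\[c\prod_\alpha(x-\alpha)^{a_\alpha},\qquad c\in\kk^\times,\quad\alpha\in\kk,\quad a_\alpha\in\ZZ,\]
and let $\mathcal{S}$ be the subgroup on which all $a_\alpha\in\mathcal{P}$. Note that $K^\times\subset\mathcal{S}$.

Our first lemma is a variant of the structure theorems of Moosa--Scanlon \cite{MS} and Derksen--Masser \cite{DM}. Since our coefficients vary with $\nu$, we give a direct proof.

\begin{lemma}\label{units}
Elements of $\mathcal{U}$ in distinct cosets of $\mathcal{S}$ are linearly independent over the field $\kk(\mathcal{S})$.
\end{lemma}

\begin{proof}
Call a finite family of nonzero vectors \emph{indecomposable} if it has no partition into two nonempty parts whose spans meet only in $0$. Every linear relation is a sum of relations supported on \emph{circuits}, that is, on minimal dependent subfamilies. Hence any two members of an indecomposable family are joined by a chain of circuits. As circuits are indecomposable, it suffices to show that a family $w_1,\dots,w_l\in\mathcal{U}$ that is indecomposable over $\kk$ lies in one coset of $\mathcal{S}$.

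For $0\leq s\in\mathbb{Z}$, the elements $1,x,\dots,x^{p^s-1}$ form a basis of both $\KK/\KK^{p^s}$ and $K/K^{p^s}$. Thus $K$ and $\KK^{p^s}$ are linearly disjoint over $K^{p^s}$. It also follows that $x$ is transcendental over $C:=\bigcap_s\KK^{p^s}$, so $K\otimes_\kk C$ embeds in $\KK$. We first claim that
\begin{equation}\label{first}
w_i/w_j\in K^\times C^\times\qquad\text{for all }i,j.
\end{equation}
The rank of any subfamily over $\KK^{p^s}$ is nondecreasing in $s$. Hence the circuits over $\KK^{p^s}$ are the same for all $s\geq s_0$, say. The family is still indecomposable over $\KK^{p^{s_0}}$, so we may assume that $i$ and $j$ lie in one such circuit $I$. Its relation $\sum_{I}c_iw_i=0$ is unique up to a scalar, and therefore $c_i/c_j\in C$.

Reducing exponents modulo $p^{s_0}$, write $w_i=\eta_it_i$ with $\eta_i\in K^\times$ and $t_i\in\KK^{p^{s_0}}$. The $\eta_i$ with $i\in I$ also form a circuit. By linear disjointness, their relation can be taken with coefficients $b_i\in K^{p^{s_0}}$. Uniqueness gives $c_iw_i/(c_jw_j)=b_i\eta_i/(b_j\eta_j)\in K$, which proves (\ref{first}).

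We now induct on the dimension of $W:=\sum\kk w_i$, the case of dimension one being trivial. Divide by $w_1$, and then extract $p^e$-th roots with $e\in\ZZ$ as large as possible. These operations preserve indecomposability and $\dim W$. So we may assume that $w_1=1$ and that some $w_i$ is not a $p$-th power. By (\ref{first}), we have $w_i=\theta_iv_i$ with $\theta_i\in K^\times$, $v_i\in C\cap\mathcal{U}$ and $\theta_1=v_1=1$. Some $\theta_i$ is nonconstant.

Choose $\kk$-linear maps $\lambda,\lambda':K\to\kk$ such that $\lambda$ kills no $\theta_i$, while $\lambda'$ kills $\theta_1$ but not every $\theta_i$. Then $\lambda\otimes1$ maps $W$ onto $V:=\sum\kk v_i$. If it were injective on $W$, the $w_i$ would be eigenvectors of $(\lambda\otimes1)^{-1}(\lambda'\otimes1)$, with eigenvalues $\lambda'(\theta_i)/\lambda(\theta_i)$. These are not all equal, contradicting indecomposability. Hence $\dim V<\dim W$. The family $(v_i)$ is indecomposable, because a splitting of $V$ induces one of $K\otimes V$. By induction all $v_i$ lie in $\mathcal{S}$, and so do all $w_i$.
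\end{proof}

For the next three lemmas, let $f=(f_\nu)\in K$ be a non-monomial of separable degree $d\geq2$. Let $N=(n_\nu)$ be positive and infinite, and assume that $\tau(f_\nu^{\circ n_\nu})$ is bounded. Put $H:=f^{\circ N}\in\KK$. The $\kk$-linear field endomorphism $\varphi(g):=g\circ f$ of $\KK$ satisfies
\begin{equation}\label{commute}
\varphi(H)=f(H).
\end{equation}

\begin{lemma}\label{levels}
There are integers $r\geq2$ and $M\geq1$, and nonnegative $e_1,\dots,e_r\in\ZZ$, with the following property. The elements $x_j:=x^{p^{e_j}}$ are algebraically independent over $\kk$. If $y_j^M=x_j$, then $H$ is a rational function over $\kk$ of $y_1,\dots,y_r$ that involves every $y_j$.
\end{lemma}

\begin{proof}
The exponents in a sparse expression for $H$ generate a finitely generated group $\Lambda$. Since $\ZZ/\mathcal{P}'$ is torsion-free, we can write $\Lambda=\Lambda_0\oplus\Lambda_1$ with $\Lambda_0=\Lambda\cap\mathcal{P}'$. Let $a_1,\dots,a_t$ be a basis of $\Lambda_1$.

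Suppose that $x^af(x)^b\in\mathcal{S}$ with $a,b\in\Lambda_1$. Since $f$ has a zero or pole outside $\{0,\infty\}$, we get $b=0$, and then $a=0$. By Lemma \ref{units}, the $2t$ elements $x^{a_i}$ and $f(x)^{a_i}$ are algebraically independent over the algebraic closure $E_0$ of $\kk(\mathcal{S})$ in $\KK$. For $a\in\Lambda_0$, both $x^a$ and $f(x)^a$ lie in $E_0$. Hence (\ref{commute}) gives
\[f(H)\in E_0(x^{a_1},\dots,x^{a_t})\cap E_0\big(f(x)^{a_1},\dots,f(x)^{a_t}\big)=E_0.\]
Thus $H\in E_0$. So $H$ does not involve the independent variables $x^{a_i}$, and it lies in $\kk(x^a:a\in\Lambda_0)$.

Choose $M$ and $e_1,\dots,e_r$ with $M\Lambda_0\subset\sum\mathbb{Z}p^{e_j}$. Keeping only the least $e_j$ in each class modulo $\mathbb{Z}$, we may assume that their differences are infinite. Then the $p^{e_j}$ are linearly independent over $\mathbb{Z}$, so the $x_j$ are algebraically independent. We have $H\in\kk(y_1,\dots,y_r)$, and we discard the $y_j$ that do not occur.

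At least one $y_j$ remains. If only one remained, there would be a polynomial relation of bounded degree between $f_\nu^{\circ n_\nu}$ and a Frobenius power of $x$. This would bound the separable degree $d^{n_\nu}$, a contradiction.
\end{proof}

The next lemma is in the spirit of the classification of group-like difference equations \cite{CHP,Medvedev}, and of Pakovich's work on semiconjugacy \cite{Pakovich}. The maps in its second case are the conjugates of the additive and subadditive maps of \cite{Bridy}.

\begin{lemma}\label{galois}
There are nonconstant $\psi,g\in\kk(w)$ with $f\circ\psi=\psi\circ g$ such that one of the following holds:
\begin{enumerate}
\item[\textup{(a)}] $g=w^e$ for some $e\in\mathbb{Z}$,
\item[\textup{(b)}] $g$ is an additive polynomial and $\psi=\mu(w^m)$, where $\mu$ is a M\"obius map and $p\nmid m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega$ be the algebraic closure of $\kk(y_1,\dots,y_r)$. Let $\Omega_1$ and $\Omega_2$ be the algebraic closures in $\Omega$ of $\kk(y_1)$ and $\kk(y_2,\dots,y_r)$. By Lemma \ref{levels}, $H$ is transcendental over each of them. Moreover, $\varphi(x_j)=f(x)^{p^{e_j}}$ is a nonconstant element of $\kk(x_j)$. So the restriction of $\varphi$ to $\kk(x_1,\dots,x_r,H)$ extends to an automorphism $\Theta$ of $\Omega$ that preserves $\Omega_1$ and $\Omega_2$. Set
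\[\mathcal{Y}:=\{Y\in\Omega\;\vert\;f^{\circ n}(Y)=f^{\circ n}(H)\ \text{for some integer}\ n\geq0\}.\]

\emph{Step 1: $\mathcal{Y}\subset\Omega_2(y_1)$.} Put $z_n=\Theta^{-n}(H)$, so that $f(z_{n+1})=z_n$. Let $O_n$ be the orbit of $z_n$ under $\Aut(\Omega/T)$, where $T=\Omega_1(y_2,\dots,y_r)$. The field $T$ has some finite degree $I$ over a purely transcendental extension of $\Omega_1(H)$. Over that extension $z_n$ has separable degree $d^n$. Hence $\#O_n\geq d^n/I$.

The map $f:O_{n+1}\to O_n$ is onto, and its fibers have a common size, which is at most $d$. The lower bound forces this size to be $d$ for all $n\geq n_1$, say. Therefore $O_{n_1+n}$ contains every solution of $f^{\circ n}(Y)=z_{n_1}$. On the other hand, the field $\Omega_2(\Theta^{-n_1-n}y_1)$ contains $z_{n_1+n}$ and is stable under $\Aut(\Omega/T)$. So it contains $O_{n_1+n}$. Applying $\Theta^{n_1+n}$ completes this step.

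\emph{Step 2: lifting $f$.} The field $E:=\kk(\mathcal{Y})$ is algebraic over $\kk(H)$. It is therefore linearly disjoint from $\Omega_2$ over the algebraically closed field $\kk$. Since $E\Omega_2\subset\Omega_2(y_1)$, the extension $E/\kk(H)$ is finite, and $E$ has genus zero by L\"uroth's theorem. Write $E=\kk(w)$ and $H=\psi(w)$.

Write $f^{\circ n}=G_n^{q_n}$, with $G_n$ separable and $q_n$ a power of $p$. For large $n$, the field $E$ is the splitting field of $G_n(Y)=G_n(H)$ over $\kk(G_n(H))$. Hence $\psi$ is a Galois cover, say with group $\Gamma_0$. Also,
\[\Gamma:=\{\gamma\in\mathrm{PGL}_2(\kk)\;\vert\;f^{\circ n}\circ\psi\circ\gamma=f^{\circ n}\circ\psi\ \text{for some}\ n\}\]
is an infinite group, and $\mathcal{Y}=\{\psi(\gamma(w))\;\vert\;\gamma\in\Gamma\}$.

Now $\Theta(\mathcal{Y})=f(\mathcal{Y})\subset E$, so $\Theta(w)=g(w)$ for a rational function $g$ with $\psi\circ g=f\circ\psi$. For $\gamma\in\Gamma$, the element $\psi(g(\gamma(w)))=f(\psi(\gamma(w)))$ lies in $\Theta(\mathcal{Y})$. Thus it equals $\psi(\gamma'(g(w)))$ for some $\gamma'\in\Gamma$. As $\psi$ is Galois, we conclude that
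\begin{equation}\label{equiv}
g\circ\Gamma\subset\Gamma\circ g,\qquad\text{and likewise}\qquad g\circ\Gamma_0\subset\Gamma_0\circ g.
\end{equation}

\emph{Step 3: identifying $g$.} By (\ref{equiv}), the group $\Gamma$ preserves the pencil of binary forms that defines $g^{\circ n}$, for every $n$. So does its Zariski closure. After a change of coordinate, this closure contains all scalings or all translations.

A pencil stable under scalings is spanned by monomials. A pencil stable under translations is spanned by $1$ and a polynomial $P$ for which every $P(w+\lambda)-P(w)$ is constant; then $P-P(0)$ is additive. Hence each $g^{\circ n}$ is a M\"obius function of a monomial in the first case, and of an additive polynomial in the second.

Let $\Sigma=\{0,\infty\}$ or $\{\infty\}$, respectively. Since $g$ has separable degree $d\geq2$, the set $\Sigma$ is exactly where the local degree of $g^{\circ n}$ exceeds its inseparable degree. Comparing $n=1$ and $n=2$ gives $g^{-1}(\Sigma)\subset\Sigma$. In the first case $g=cw^e$, and rescaling $w$ gives (a).

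In the second case $g=A(w)+b$ with $A$ additive. By (\ref{equiv}), the group $\Gamma_0$ fixes $\infty$, and $A$ maps the group $V$ of translations in $\Gamma_0$ into itself. Replacing $w$ by the additive polynomial $\prod_{v\in V}(w-v)$, we may assume that $V=0$. Then $\Gamma_0$ is cyclic of order $m$ prime to $p$. If $m=1$, move a finite fixed point of $g$ to $0$. If $m>1$, move the finite fixed point of $\Gamma_0$ to $0$. Then $g(\zeta w)=\zeta^{\deg g}g(w)$ whenever $\zeta^m=1$, and so $b=0$. Either way (b) holds.
\end{proof}

Case (a) leads to a question on digits of the kind studied by Senge and Straus \cite{SS}. We use the $S$-unit theorem \cite{Evertse,vdPS}: given $a_1,\dots,a_r\in\mathbb{Q}^\times$ and a finitely generated subgroup of $\mathbb{Q}^\times$, the equation $\sum a_ju_j=1$ has only finitely many solutions in that subgroup with no vanishing subsum.

\begin{lemma}\label{digits}
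Case \textup{(a)} of Lemma \ref{galois} does not occur.
\end{lemma}

\begin{proof}
Suppose that it does. Embed $\KK$ in the ultraproduct of the $k_\nu(w)$ by $x=\psi(w)$. Then $H=\psi(w^{e^N})$ and $x_j\in\kk(w^{p^{e_j}})$. By Lemma \ref{levels}, the monomial $w^{e^N}$ is algebraic over the field generated by the $w^{p^{e_j}}$. Hence $e^N=\sum a_jp^{e_j}$ with $a_j\in\mathbb{Q}$.

In the $\nu$-th component, divide by $e^{n_\nu}$ and delete a maximal vanishing subsum. The $S$-unit theorem shows that some power of $p$, divided by $e^{n_\nu}$, lies in a fixed finite set. But $e$ has a prime factor other than $p$, because $d\geq2$. So the $n_\nu$ are bounded, a contradiction.
\end{proof}

\begin{proof}[Proof (Theorem 1)]
The iterates of a monomial are monomials. Suppose that (\ref{ql}) holds, with $L:=v\circ u=\sum a_ix^{q^i}$ and $a_i\in\mathbb{F}_q$. Under addition and composition, such polynomials form a commutative ring of characteristic $p$. Hence $L^{\circ p^j}$ has as many terms as $L$. Raising to a power of $p$ does not change $\tau$, so $\tau(L^{\circ p^j}\circ v)$ is bounded. The same is then true of
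\[f^{\circ s(p^j+1)}(x^m)=\big(u\circ L^{\circ p^j}\circ v\big)(x)^m.\]
Finally, $\tau(h)\leq\tau(h(x^m))$ for any $h$: in an expression $h(x^m)=P/R$, keep only the exponents in one class modulo $m$ that occurs in $R$. This proves sufficiency.

Conversely, suppose that $f$ is not a monomial and that $\tau(f^{\circ n_\nu})$ is bounded for some $n_\nu\to\infty$. If $f$ is purely inseparable of degree $q$, then it has $q+1\geq3$ distinct fixed points. Moving three of them to $0,1,\infty$ conjugates $f$ to $x^q$, so $f$ is quasi-linearized.

Otherwise, apply the lemmas with $k_\nu=k$ and $f_\nu=f$. Taking a component of the identity in case (b), we obtain a M\"obius map $\mu$ and an additive polynomial $A$, both defined over $k$, such that
\[f(\mu(w^m))=\mu(A(w)^m),\qquad p\nmid m.\]
The polynomial $A$ is not a monomial, since $d\geq2$. Embed $\KK$ in the ultrapower of $k(w)$ by $x=\mu(w^m)$. Put $w_j=w^{p^{e_j}}$ and $Z=A^{\circ N}(w)$. Then
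\begin{equation}\label{radical}
H=\mu(Z^m)\qquad\text{and}\qquad y_j^M=\mu_j(w_j^m),
\end{equation}
where $\mu_j$ is obtained by raising the coefficients of $\mu$ to the power $p^{e_j}$.

By (\ref{radical}) and Lemma \ref{levels}, $Z$ lies in a tower of radical extensions of $\kk(w_1,\dots,w_r)$. So its separable degree over this field is prime to $p$. On the other hand, the $\kk$-variety with generic point $(w_1,\dots,w_r,Z)$ is the Zariski closure of the group
\[\big\{(\lambda^{p^{e_1}},\dots,\lambda^{p^{e_r}},A^{\circ N}(\lambda))\;\big\vert\;\lambda\in\kk\big\}\subset\mathbb{G}_a^{r+1}.\]
Its projection to $\mathbb{G}_a^r$ is thus an isogeny whose kernel is a $p$-group. The separable degree is therefore $1$. So for some power $q$ of $p$, the element $Z^q$ is a rational function of the $w_j$. This function is a homomorphism, and hence
\begin{equation}\label{split}
Z^q=B_1(w_1)+\dots+B_r(w_r)
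\end{equation}
for additive polynomials $B_j$ over $\kk$. No $B_j$ is zero, because $H$ involves every $y_j$.

Next we show that $\mu$ preserves $\{0,\infty\}$ if $m>1$. Let $\rho\in\Aut(\Omega/\Omega_2(y_1))$. It fixes $H$, so it multiplies $Z^q$ by a root of unity. It also fixes $B_2(w_2)+\dots+B_r(w_r)$ and preserves $\Omega_1$. So this root of unity is $1$, and $\rho$ fixes $B_1(w_1)$. But $\rho(w_1)=\xi w_1$ with $\xi^m=1$, and the leading term of $B_1$ shows that $\xi=1$. Since $w_1$ is separable over $\Omega_2(y_1)$, it lies in this field. Thus $\mu_1^{-1}(y_1^M)$ is an $m$-th power in $\Omega_2(y_1)$. Any zero or pole of it outside $\{0,\infty\}$ would have multiplicity a power of $p$, so there is none, as claimed.

Consequently, for every $m$, there is a M\"obius map $\sigma$ over $k$ with $\mu(w^m)=\sigma(w)^m$. It follows that
\[f(x^m)=(\sigma\circ A\circ\sigma^{-1})(x)^m.\]
By (\ref{split}), the polynomial $A^{\circ N}$ has finitely many terms. Proposition \ref{additive} below then gives $A^{\circ s}=P_1\circ P_2$ with $P_2\circ P_1$ linearized. Now (\ref{ql}) holds with $u=\sigma\circ P_1$ and $v=P_2\circ\sigma^{-1}$.
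\end{proof}

\section{Applications and Additive Polynomials}
We now deduce the corollaries and treat several variables. The first corollary is the reason that the map was allowed to vary in the lemmas above.

\begin{proof}[Proof (Corollary 1)]
Suppose not. Then there are non-monomials $f_\nu\in k_\nu(x)$ of degree $D$ and integers $n_\nu\to\infty$ with $\tau(f_\nu^{\circ n_\nu})\leq\ell$. The map $f=(f_\nu)$ is a non-monomial of degree $D$, and its separable degree is at least $2$. By Lemmas \ref{galois} and \ref{digits}, $D$ is the degree of an additive polynomial, a contradiction.
\end{proof}

\begin{proof}[Proof (Corollary 2)]
The iterates of a monomial or of a purely inseparable map have at most four terms. Let $f$ be any other map. We claim that there is an $r$ with the following property: if $\tau(f^{\circ n})\leq\ell$, then for some $1\leq M\leq r$, the integer $Mn$ is a sum of at most $r$ terms $\pm p^e$. Otherwise, choose a counterexample $n_\nu$ for each $r=\nu$. Then $N=(n_\nu)$ is not in $\mathcal{P}'$, and in particular it is infinite. This contradicts (\ref{split}) and Proposition \ref{additive}(1).

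We may assume that the sum for $Mn$ has no vanishing subsum. List its terms in decreasing order of size, and cut the list at the first drop by a factor greater than $2r$, if there is one. The terms before the cut sum to a nonzero multiple of the smallest of them, say $p^e$. The others contribute at most $p^e/2$. Hence every term has size at most $2(2r)^rMn$. This leaves $O((\log X)^r)$ possible $n\leq X$.
\end{proof}

In characteristic zero, Lemma \ref{units} is replaced by a qualitative form of the theorem of Brownawell and Masser \cite{BM}. We include its short proof.

\begin{proof}[Proof (Theorem 2)]
Take any sequence $N=(n_\nu)$ with $\tau(\Phi^{\circ n_\nu})$ bounded, and put $H=\Phi^{\circ N}$. It suffices to show that $H$ has finite degree in $x_{h+1},\dots,x_m$. Let $\kk$ and $\KK$ be the ultrapowers of $k$ and $k(x_1,\dots,x_m)$, and let $K=\kk(x_1,\dots,x_m)$. Let $\mathcal{U}$ be generated by all $\theta^a$ with $\theta\in K^\times$ and $a\in\ZZ$. Then
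\[\mathcal{U}/K^\times=(K^\times/\kk^\times)\otimes\mathbb{V},\]
where $\mathbb{V}:=\ZZ/\mathbb{Z}$ is a $\mathbb{Q}$-vector space.

Elements of $\mathcal{U}$ in distinct cosets of $K^\times$ are linearly independent over $K$. Indeed, take a shortest relation. Absorbing the coefficients and dividing, write it as $\sum w_i=0$ with $w_1=1$. For every partial derivative $\partial$ we have $\partial w_i\in Kw_i$, so minimality gives $\partial w_i=0$. Then all $w_i$ lie in $\kk$, which is absurd.

For a finite-dimensional subspace $W\subset\mathcal{U}/K^\times$, let $K_W$ be the algebraic closure in $\KK$ of the field generated by the elements with class in $W$. By the previous paragraph, elements with linearly independent classes are algebraically independent over $K$. Hence $K_W\cap K_{W'}=K_{W\cap W'}$. So there is a least $W$ such that $K_W$ contains the coordinates of $H$. By sparsity $W\subset\mathbb{Z}^m\otimes\mathbb{V}$, where $\mathbb{Z}^m$ is the group of monomials.

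Let $\varphi(g)=g\circ\Phi$. The coordinates of $H$ are algebraically independent over $\kk$, and $\Phi$ is dominant. So they are algebraic over the coordinates of $\Phi(H)=\varphi(H)$, and hence lie in $K_{\varphi(W)}$. Minimality gives $W\subset\varphi(W)$, and comparing dimensions gives $W=\varphi(W)$.

Now expand the elements of $W$ in a basis of $\mathbb{V}$. Their coefficients lie in $\mathbb{Q}^m$ and remain there under every power of $\varphi$. Thus $W\subset\Lambda(\Phi)\otimes\mathbb{V}$, and $H$ is algebraic over
\[K':=K(x_i^a:i\leq h,\ a\in\ZZ).\]
Since $\mathbb{V}$ is torsion-free, the finitely many monomials in a sparse expression for $H$ generate a purely transcendental extension of $K'$. So the coordinates of $H$ lie in $K'$, as required.
\end{proof}

It remains to prove the statement on additive polynomials used above. We return to characteristic $p$. Identify the additive polynomials, under composition, with the twisted ring $k\{F\}$, where $F=x^p$ and $Fc=c^pF$. The last step of the proof uses the isogeny attached to an ideal, as in Hayes's work on Drinfeld modules \cite{Hayes}.

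\begin{proposition}\label{additive}
Suppose that $A\in k\{F\}$ is nonzero and not a monomial, and that $A^N$ has finitely many terms for some positive infinite $N\in\ZZ$. Then:
\begin{enumerate}
\item[\textup{(1)}] $N\in\mathcal{P}'$,
\item[\textup{(2)}] $A^s=P_1P_2$ for some integer $s\geq1$ and some $P_1,P_2\in k\{F\}$ with $P_2P_1$ linearized.
\end{enumerate}
\end{proposition}

\begin{proof}
We first descend to a finite field. Group the terms of $A^N$ by the class modulo $\mathbb{Z}$ of the exponent of $F$. Multiplication by $A$ on either side preserves these classes, so each partial sum commutes with $A$. The components of the top partial sum are elements of $k\{F\}$ that commute with $A$, have unbounded degree, and have kernels of bounded order in $k$.

These kernels are $A$-stable, so they consist of points with orbits of bounded length. Hence there are only finitely many of them. So two of our elements have the same kernel and different degrees, and they satisfy $\beta'=cF^t\beta$ with $t\geq1$. Then $cF^t$ commutes with $A$. Conjugating by a scalar affects neither the hypothesis nor the conclusion, so we may take $c=1$. Thus $A$ lies in $R:=\mathbb{F}_{p^t}\{F\}$.

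The element $\pi:=F^t$ is central in $R$, and $R$ is free of finite rank over $\mathbb{F}_p[\pi]$. Since the coefficient field is finite, we can write
\begin{equation}\label{expand}
A^N=\sum_jb_j\pi^{m_j},
\end{equation}
a finite sum with $0\neq b_j\in R$ and with the $m_j\in\ZZ$ distinct modulo $\mathbb{Z}$.

Let $\delta\in\mathbb{F}_p[\pi]$ be the determinant of left multiplication by $A$ on $R$. The units of the twisted Laurent ring $T:=R[1/\pi]$ are its monomials. So $A$ is not a unit of $T$, and $\delta$ is not a monomial. Taking determinants in (\ref{expand}) shows that $\delta^N$ has finitely many terms. By Lemma \ref{units}, in the variable $\pi$, we have $\delta^N\in\pi^a\mathcal{S}$ for some $a$. The order of vanishing at a nonzero root of $\delta$ gives (1).

To prove (2), replace $N$ by a multiple lying in $\mathcal{P}$; this preserves the hypothesis. Then $N=n_0+N'$, where $n_0\in\mathbb{Z}$ and $N'$ is divisible by $p^i$ for every integer $i\geq0$. Consider the global function field $L=\mathbb{F}_p(\pi,A)$ inside the division algebra $R\otimes\mathbb{F}_p(\pi)$.

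The $\pi^{m_j}$ are linearly independent over $\mathbb{F}_p(\pi)$, as their orders at $\pi=0$ show. Taking coordinates, they are linearly independent over this algebra as well. Applying to (\ref{expand}) the $\mathbb{F}_p(\pi)$-linear forms that vanish on $L$, we see that $b_j\in L$. Therefore
\begin{equation}\label{xi}
A^{N'}=\sum_j\xi_j\pi^{m_j},\qquad\xi_j:=A^{-n_0}b_j\in L^\times.
\end{equation}

A derivation of $L$ with kernel $L^p$ kills the left side of (\ref{xi}) and preserves each $L\pi^{m_j}$. So every summand is a $p$-th power. Taking $p$-th roots gives an equation of the same form, and we may repeat the argument. Hence every summand is a $p^i$-th power for every $i$. For any places $v,v'$ of $L$, the integer $v(\xi_j)v'(\pi)-v'(\xi_j)v(\pi)$ is then divisible by all $p^i$, so it vanishes. Thus the divisor of $\xi_j$ is a rational multiple of that of $\pi$. As the constant field is finite, a positive power of $\xi_j$ lies in $\pi^{\mathbb{Z}}$.

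Let $G\subset L^\times$ be generated by $\pi$ and the $\xi_j$, and let $O\subset L$ be the ring generated by $G$. As an $\mathbb{F}_p[\pi^{\pm1}]$-module, $O$ is spanned by finitely many products of the $\xi_j$. Hence $A^sO\subset T$ for all large $s$. A component of (\ref{xi}) shows that $O$ contains a positive power of $A$, so we may also arrange that $A^s\in O$.

By the division algorithm, the left ideal of $T$ generated by $A^sO$ equals $TP_2$, for some $P_2\in R$ with nonzero constant term. Write $A^s=P_1P_2$. Comparing lowest terms shows that $P_1\in R$. The ideal is stable under right multiplication by $O$, so $\iota(a):=P_2aP_2^{-1}$ defines a ring homomorphism $O\to T$. It sends $A^s$ to $P_2P_1$.

Now $\iota(G)$ is a commutative group of units of $T$, hence of monomials, and it contains $\pi$. Choose $\rho=cF^{t'}$ in this group with $t'>0$ minimal, and put $q=p^{t'}$. Every element of $\iota(G)$ is $\zeta\rho^i$ for a scalar $\zeta$ that commutes with $\rho$, so that $\zeta\in\mathbb{F}_q$. Therefore $P_2P_1\in\mathbb{F}_q[\rho]$. Finally, choose $\lambda\in k^\times$ with $\lambda^{-1}\rho\lambda=F^{t'}$. After replacing $P_1$ and $P_2$ by $P_1\lambda$ and $\lambda^{-1}P_2$, the polynomial $P_2P_1$ is linearized.
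\end{proof}

\end{document}
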